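\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Intersection Betti numbers of type-A toric varieties]{An elementary calculation of the intersection Betti numbers of type-A toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torus acting with the roots of $SL(k)$ as weights gives rise to a singular affine quotient. Szenes and Trapeznikova showed that its generic GIT resolutions are small, and deduced that its intersection Betti numbers are determined by a count of rooted acyclic graphs. We derive this count directly from Stanley's definition of the $g$-polynomial, with no resolution, triangulation or duality theorem. The proof rests on a degree bound and a divisibility property, both obtained by pairing each edge with its opposite. The first of these also gives smallness, and the second gives a short proof of the recursion for the $h$-polynomial.
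\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be a connected directed graph on the vertices $1,\dots,k$, where $k\ge2$, with $r_{ij}=r_{ji}\ge 0$ edges from $j$ to $i$ for each $i\ne j$. Give each such edge $a$ the weight $\alpha_a=\varepsilon_i-\varepsilon_j$, a root of $SL(k)$. These weights define an action of the torus $T=(\C^*)^k/\C^*$ on the space $\C^{\K}$, which has one coordinate for each edge. The affine quotient $X$ is a \textit{type-A toric variety}. Its fan is the cone over a polytope $\Pi$, the \textit{Gale dual type-A root polytope}, and its intersection Betti numbers are the coefficients of Stanley's polynomial $g(\Pi,t)$.

The main theorem of Szenes and Trapeznikova \cite{ST} has two parts. For every generic weight $\theta$, the GIT quotient $X_\theta$ is a small resolution of $X$; and
\begin{equation}\label{eq:main}
g(\Pi,t+1)=\sum_G t^{|G|-k+1},
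\end{equation}
where $G$ runs over the acyclic subgraphs of $\K$ containing a directed path from each of the $k$ vertices to the vertex $1$, and $|G|$ is the number of edges. This formula is applied to moduli spaces of vector bundles in \cite{FST}.

In \cite{ST}, one passes from smallness to \eqref{eq:main} using the fan of $X_\theta$, the decomposition theorem, and a formula of \cite{dCMM} for the Betti numbers of the fibers of a toric map. Other proofs can be assembled from earlier work. Small resolutions of these varieties appear in \cite{Reineke,MM}, the Betti numbers of $X_\theta$ are expressed through a matroid in \cite{HSt}, and the graphs in \eqref{eq:main} are counted by the Tutte polynomial in \cite{GS}. The work closest to ours is that of Bayer \cite{Bayer}. She showed that the $g$-vector of a weakly neighborly polytope, and in particular of a Lawrence polytope such as $\Pi$, is the $h$-vector of each of its triangulations. In all of these approaches, one constructs a resolution or a triangulation, and then invokes a theorem comparing its invariants with $g$.

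Our proof needs neither step. By definition, $g(\Pi,t)$ is the lower half of the polynomial $(1-t)h(\Pi,t)$, and induction over the faces of $\Pi$ gives
\[
(1-t)h(\Pi,t)=\sum_{G\text{ rooted, acyclic}}(t-1)^{|G|-k+1}-\sum_{G\text{ rooted}}(t-1)^{|G|-k+1}.
\]
The first sum lies in the lower half, since an acyclic graph uses at most one edge from each pair of opposite edges. The second sum lies in the upper half, since each such pair contributes a factor $t$ to it. Hence the first sum is $g(\Pi,t)$.

Both observations have antecedents. The first is the estimate behind smallness in \cite{ST}, and is a form of weak neighborliness. The second is a variant of the classical fact that, in percolation from a root, two independent opposite edges may be replaced by one undirected edge \cite{Ball,McD}. Checking a candidate against a recursion and a degree bound is also a standard method (cf.\ \cite{Stanley92,PW}). What appears to be new is that the divisibility by a power of $t$ is enough to complete this check.

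The paper is arranged as follows. In \S\ref{sec:toric} we describe the faces of $\Pi$, and in \S\ref{sec:ih} we recall the definition of $g$ and the general facts that link it to topology. In \S\ref{sec:g} we prove \eqref{eq:main}, in a version valid for all faces of $\Pi$ and all generic $\theta$ (cf.\ Theorem \ref{thm:g}), and then smallness (cf.\ Theorem \ref{thm:small}). In \S\ref{sec:h} we deduce the graph formula and the recursion of \cite{ST} for the $h$-polynomial (cf.\ Theorem \ref{thm:h}).

\section{Preliminaries: graphs and polytopes}\label{sec:toric}

\subsection{Stable graphs}
We group the edges of $\K$ into $m=\sum_{i<j}r_{ij}$ \textit{pairs} $\{a,\bar a\}$ of opposite edges, so that $\alpha_{\bar a}=-\alpha_a$. A subgraph $G\subset\K$ always has all $k$ vertices, and is identified with its set of edges.

\begin{itemize}
\item We write $s(G)$ for the number of connected components of $G$, ignoring directions, and set $b(G)=|G|-k+s(G)$ and $d=b(\K)=2m-k+1$.
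\item We write $G^\circ$ for the union of the directed cycles of $G$. Thus $G$ is acyclic if $G^\circ=\emptyset$. As in \cite{ST}, we call $G$ \textit{naked} if $G^\circ=G$. The graph $G^\circ$ is the largest naked subgraph of $G$.
\item We call $G$ \textit{rooted} if it contains a directed path from every vertex to $1$.
\item We write $\cone(G)$ for the convex cone generated by the $\alpha_a$, $a\in G$. Given $\theta\in\mathbb{Z}^k$ with coordinate sum zero, we call $G$ \textit{stable} if $\theta\in\cone(G)$. The graph $\K$ is always stable.
\item We call $\theta$ \textit{generic} if all stable graphs are connected.
\end{itemize}
By Carath\'eodory's theorem, the last condition says that $\theta$ is not on the boundary of a cone spanned by a basis of weights; this is the definition used in \cite{ST}.

\begin{lemma}\label{lem:rooted}
For $\theta_1=(k-1,-1,\dots,-1)$, the stable graphs are the rooted ones. In particular, $\theta_1$ is generic.
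\end{lemma}
\begin{proof}
If $G$ is rooted, choose a path from each $j>1$ to $1$. Adding the weights along these paths, we obtain $\sum_j(\varepsilon_1-\varepsilon_j)=\theta_1$. Otherwise, let $U\neq\emptyset$ be the set of vertices with no path to $1$. No edge of $G$ leaves $U$, so the sum of the coordinates indexed by $U$ is nonnegative on $\cone(G)$. On $\theta_1$ this sum is $-|U|$.
\end{proof}

\subsection{Gale duality}
Let $W=\{f\in\R^{\K}\mid\sum_a f_a\alpha_a=0\}$ be the space of \textit{circulations}. The weights of $G$ have rank $k-s(G)$, so the circulations supported in $G$ form a space of dimension $b(G)$. In particular, $b$ is monotone and $\dim W=d$. The Gale dual vectors $\beta_a\in W^*$ are the functionals $f\mapsto f_a$, and $\Pi$ is their convex hull. We count $\emptyset$, of dimension $-1$, and $\Pi$ itself among the faces of $\Pi$. The following description is standard, and is also used in \cite{ST}; we include its proof.

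\begin{lemma}\label{lem:faces}
The supports of the nonnegative circulations are the naked graphs. The map $N\mapsto F_N=\mathrm{conv}\{\beta_a\mid a\notin N\}$ identifies the naked graphs, ordered by reverse inclusion, with the faces of $\Pi$, and $\dim F_N+1=d-b(N)$.
\end{lemma}
\begin{proof}
A naked graph is the support of the sum of its directed cycles. Conversely, let $f\ge0$ be a circulation, let $a\in\supp f$ go from $j$ to $i$, and let $U$ be the set of vertices reachable from $i$ in $\supp f$. No flow leaves $U$, so none enters it. Hence $j\in U$, and $a$ lies on a directed cycle in $\supp f$.

The constant function $1$ is a circulation, so $\Pi$ lies in an affine hyperplane missing the origin. The faces of $\Pi$ are therefore the zero sets in $\Pi$ of the circulations $f\ge0$, and the face defined by $f$ contains $\beta_a$ exactly when $a\notin\supp f$. Finally, the annihilator of $F_N$ in $W$ consists of the circulations supported in $N$, which gives the dimension.
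\end{proof}

\noindent\textbf{Notation:} For a naked graph $N$, we set $\rho(N)=d-b(N)=\dim F_N+1$.

\section{Intersection cohomology}\label{sec:ih}

\subsection{The polynomials $g$ and $h$}
Following Stanley \cite{Stanley}, set $g(\emptyset,t)=1$. For a nonempty polytope $P$, define $h(P,t)$ by
\begin{equation}\label{eq:def}
(t-1)\,h(P,t)=\sum_{F\subsetneq P}g(F,t)\,(t-1)^{\dim P-\dim F},
\end{equation}
where $F$ runs over the faces of $P$ other than $P$. Then $g(P,t)$ is the sum of the terms of $(1-t)h(P,t)$ of degree less than $(\dim P+1)/2$.

\subsection{Topological interpretation}\label{sec:top}
We use rational coefficients. The following two general facts translate our results into topology; they play no part in the proof of \eqref{eq:main} or of smallness.
\begin{enumerate}[(a)]
\item If $Y$ is the affine toric variety of a full-dimensional rational cone over a polytope $P$, then $\sum_i\dim IH^i(Y)\,t^i=g(P,t^2)$ \cite{DL,Fieseler}.
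\item A resolution $\psi:\widetilde Y\to Y$ is \textit{small} if $Y$ has a stratification such that $\psi$ is topologically locally trivial over each stratum, and the fibers over each nondense stratum have dimension less than half of its codimension. In this case, $H^*(\psi^{-1}(y))$ is the local intersection cohomology of $Y$ at $y$ \cite[\S6.2]{GM}. If $Y$ is a cone with vertex $y$, the latter is $IH^*(Y)$.
\end{enumerate}

\section{The $g$-polynomial of the Gale dual root polytope}\label{sec:g}

From now on, we fix a generic weight $\theta$ and write $u=t-1$.

\subsection{The counting formula}

\begin{theorem}\label{thm:g}
For every naked graph $N$, we have
\begin{equation}\label{eq:g}
g(F_N,t)=\sum_{G\text{ stable},\ G^\circ=N}u^{\,b(G)-b(N)}.
\end{equation}
In particular, the coefficient of $t^i$ in $g(\Pi,t+1)$ is the number of rooted acyclic subgraphs of $\K$ with $k-1+i$ edges.
\end{theorem}

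The second statement is the case $N=\emptyset$, $\theta=\theta_1$ of the first (cf.\ Lemma \ref{lem:rooted}). A rooted acyclic graph has at most $m$ edges, none of which leaves the vertex $1$, so this is exactly \cite[Theorem 4.2]{ST}.

\smallskip
\noindent\textbf{Notation:} We denote the right-hand side of \eqref{eq:g} by $\gamma_N(t)$, and set
\[
Z_N(t)=\sum_{G\text{ stable},\ G\supset N}u^{\,b(G)-b(N)}.
\]

\begin{example}
Let $k=3$ and all $r_{ij}=1$, so that $\Pi$ is a triangular prism. Then $\gamma_\emptyset=3+2u=1+2t$ and $Z_\emptyset=3+10u+12u^2+6u^3+u^4=2t^3+t^4$. Their difference is $(1-t)(1+t)^3=(1-t)h(\Pi,t)$.
\end{example}

We will show that, as in this example, the powers of $t$ in $\gamma_N$ and in $Z_N$ are separated at the degree $\rho(N)/2$. Note that for a connected graph $G\supset N$,
\begin{equation}\label{eq:b}
b(G)-b(N)=|G\setminus N|-(s(N)-1),\qquad \rho(N)=|\K\setminus N|-(s(N)-1).
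\end{equation}

\begin{lemma}\label{lem:low}
If $G$ is connected and $N=G^\circ\ne\K$, then $b(G)-b(N)<\rho(N)/2$.
\end{lemma}
\begin{proof}
If $a\in G\setminus N$, then $\bar a\notin G$, since $\{a,\bar a\}$ is a directed cycle. Hence $2|G\setminus N|\le|\K\setminus N|$, and by \eqref{eq:b} this settles the case $s(N)>1$. If $s(N)=1$, then the naked graph $N$ contains a directed path between any two vertices. Every edge of $G$ then lies on a directed cycle, so $G=N$, while $\rho(N)>0$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $N$ be naked, and let $q$ be the number of pairs not contained in $N$. Then $q\ge\rho(N)/2$, and $t^q$ divides $Z_N(t)$.
\end{lemma}
\begin{proof}
We have $2q\ge|\K\setminus N|\ge\rho(N)$. Set $\chi(G)=1$ if $G$ is stable, and $\chi(G)=0$ otherwise. For every graph $H$ and every edge $a$, we claim that
\begin{equation}\label{eq:four}
\chi(H\cup a)+\chi(H\cup\bar a)=\chi(H)+\chi(H\cup a\cup\bar a).
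\end{equation}
Indeed, $I=\{y\in\R\mid\theta-y\alpha_a\in\cone(H)\}$ is an interval, and the four terms record, in order, whether $I$ meets $[0,\infty)$, meets $(-\infty,0]$, contains $0$, and is nonempty. Both sides are thus $0$ if $I$ is empty, $2$ if $0\in I$, and $1$ otherwise.

By \eqref{eq:b}, we have $u^{s(N)-1}Z_N=\sum_{G\supset N}\chi(G)u^{|G\setminus N|}$. This is a $q$-fold sum: for each of the $q$ pairs, we choose which of its missing edges to add to $N$. Consider one such pair $\{a,\bar a\}$, with $a\notin N$, and fix the choices for the others, which produce a graph $H\supset N$. Up to a power of $u$, the sum over the choices for $\{a,\bar a\}$ is as follows.
\begin{itemize}
\item If $\bar a\in N$, then $\alpha_a$ is the sum of the other weights on a directed cycle of $N$ through $\bar a$. Adding $a$ does not change $\cone(H)$, and the sum is
\[\chi(H)+u\,\chi(H\cup a)=t\,\chi(H).\]
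\item If $\bar a\notin N$, then by \eqref{eq:four} the sum is
\begin{multline*}
\chi(H)+u\big(\chi(H\cup a)+\chi(H\cup\bar a)\big)+u^2\chi(H\cup a\cup\bar a)\\
=t\big(\chi(H)+u\,\chi(H\cup a\cup\bar a)\big).
\end{multline*}
\end{itemize}
These identities hold for all $H\supset N$, so we may apply them to the $q$ pairs in turn. The result is
\begin{equation}\label{eq:Z}
u^{s(N)-1}Z_N=t^q\sum_S\chi(N\cup S)\,u^{|S|/2},
\end{equation}
where $S$ runs over the unions of pairs disjoint from $N$. Since $t$ and $u$ are coprime, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:g}}
We use induction on $\dim F_N$. For the empty face, $N=\K$, and both sides of \eqref{eq:g} equal $1$. Let $N\ne\K$. By \eqref{eq:def}, Lemma \ref{lem:faces} and the inductive hypothesis,
\begin{equation}\label{eq:step}
u\,h(F_N,t)=\sum_{\substack{M\text{ naked}\\ M\supsetneq N}}\gamma_M\,u^{\,b(M)-b(N)}
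=\sum_{\substack{G\text{ stable}\\ G^\circ\supsetneq N}}u^{\,b(G)-b(N)}=Z_N-\gamma_N.
\end{equation}
The last equality holds because $G\supset N$ if and only if $G^\circ\supset N$. Thus
\[(1-t)\,h(F_N,t)=\gamma_N(t)-Z_N(t).\]
All terms of $\gamma_N$ have degree less than $\rho(N)/2$ by Lemma \ref{lem:low}, and no term of $Z_N$ does, by Lemma \ref{lem:high}. By the definition of $g$, we conclude that $g(F_N,t)=\gamma_N(t)$. \qed

\subsection{Small maps}
Recall that $X$ is the spectrum of the ring of $T$-invariant polynomials on $\C^\K$, and that $X_\theta=\mathrm{Proj}\bigoplus_{j\ge0}S_{j\theta}$, where $S_{j\theta}$ is spanned by the monomials of weight $j\theta$. The next statement is \cite[Theorem 4.4, Proposition 6.1, Corollary 6.2]{ST}.

\begin{theorem}\label{thm:small}
For every generic $\theta$, the projective morphism $\varphi_\theta:X_\theta\to X$ is a small resolution. Consequently, $IH^*(X)\simeq H^*(\varphi_\theta^{-1}(0))$.
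\end{theorem}
\begin{proof}
A point $x\in\C^\K$ is semistable if some monomial of weight $j\theta$, $j>0$, is nonzero at $x$, that is, if $\supp x$ is a stable graph. Stable graphs are connected, so $T$ acts freely on the semistable points, and their orbit space $X_\theta$ is smooth and irreducible. The orbits of the torus $(\C^*)^\K$ on $X_\theta$ are the sets $\widetilde{\mathcal O}_G$ of points with a given stable support $G$, and $\dim\widetilde{\mathcal O}_G=|G|-k+1=b(G)$.

The invariant monomials are the $x^f$, where $f\geq 0$ is an integral circulation. By Lemma \ref{lem:faces} and the orbit-cone correspondence \cite[\S3.1]{Fulton}, the orbits $\mathcal O_N$ of $(\C^*)^\K$ on $X$ are indexed by the naked graphs. Here $\dim\mathcal O_N=b(N)$, and $x^f$ is nonzero on $\mathcal O_N$ exactly when $\supp f\subset N$. On $\widetilde{\mathcal O}_G$, the function $x^f$ is nonzero exactly when $\supp f\subset G$, or equivalently $\supp f\subset G^\circ$. Hence $\varphi_\theta$ maps $\widetilde{\mathcal O}_G$ onto $\mathcal O_{G^\circ}$.

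In particular, $\varphi_\theta$ is an isomorphism over the dense orbit $\mathcal O_\K=(\C^*)^\K/T$. Being equivariant, it is locally trivial over every orbit. For $N\neq\K$, its fibers over $\mathcal O_N$ have dimension
\[\max\{b(G)-b(N)\mid G\text{ stable},\ G^\circ=N\}<\rho(N)/2=\tfrac12\operatorname{codim}\mathcal O_N\]
by Lemma \ref{lem:low}. Thus $\varphi_\theta$ is small. Scalar multiplication on $\C^\K$ makes $X$ a cone with vertex $0$, so the last assertion follows from \S\ref{sec:top}(b).
\end{proof}

\section{The $h$-polynomial of the Gale dual root polytope}\label{sec:h}

The identities \eqref{eq:Z} and \eqref{eq:step} also determine $h(\Pi,t)$. In this section only, we use the fact that $h(P,t)=t^{\dim P}h(P,1/t)$ for every nonempty polytope $P$ \cite[Theorem 2.4]{Stanley}.

\smallskip
\noindent\textbf{Notation:} Let $\underline k=\{1,\dots,k\}$ and $r_i=\sum_{j\ne i}r_{ij}$. For $U\subset\underline k$, let $\Gamma_U$ be the undirected graph on $U$ with $r_{ij}$ edges between $i$ and $j$, and let $m(U)$ be its number of edges. For $U\neq\emptyset$, set $c_U(t)=\sum_E(t-1)^{|E|}$, where $E$ runs over the connected spanning subgraphs of $\Gamma_U$. If $|U|\ge2$ and $\Gamma_U$ is connected, let $h_U(t)$ be the $h$-polynomial of the polytope defined by the multiplicities $(r_{ij})_{i,j\in U}$; otherwise set $h_U(t)=0$.

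\begin{theorem}\label{thm:h}
The polynomial $h(\Pi,t)=h_{\underline k}(t)$ has the following properties.
\begin{enumerate}[(i)]
\item $h(\Pi,t+1)=\sum_G t^{|G|-k}$, where $G$ runs over the rooted subgraphs of $\K$ containing a directed cycle.
\item $(t-1)^k\,h(\Pi,t)=t^m\big(c_{\underline k}(t)+(-1)^kc_{\underline k}(1/t)\big)$.
\item Summing over all partitions $\lambda$ of the set $\underline k$, we have
\[
\sum_{\lambda\vdash\underline k}t^{\,m-\sum_{U\in\lambda}m(U)}\prod_{U\in\lambda}h_U(t)=\prod_{i=1}^k(1+t+\dots+t^{r_i-1}).
\]
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 5.5]{ST}. Isolating the partition with one block in (iii) gives the recursion of \cite[Theorem 5.3]{ST}.

\begin{proof}
Part (i) is \eqref{eq:step} for $N=\emptyset$ and $\theta=\theta_1$.

For (ii), write $Z=Z_\emptyset$ and $g=g(\Pi,t)$. The cone of a union of pairs is the linear span of its weights, so such a union is stable if and only if it is connected. Hence \eqref{eq:Z} reads $u^{k-1}Z=t^mc_{\underline k}(t)$. The polynomial $u\,h(\Pi,t)=Z-g$ changes sign under $p(t)\mapsto t^dp(1/t)$. The terms of $g$ have degree less than $d/2$, and those of $Z$ have degree at least $m>d/2$, so $g(t)=t^dZ(1/t)$. This gives $u^{k-1}g=(-1)^{k-1}t^mc_{\underline k}(1/t)$, and (ii) follows by subtraction.

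For (iii), note that for every nonempty $U$,
\[u^{|U|}\,t^{-m(U)}h_U(t)=c_U(t)+(-1)^{|U|}c_U(1/t).\]
Indeed, both sides vanish if $|U|=1$ or $\Gamma_U$ is disconnected, and otherwise this is (ii). Moreover, sorting the spanning subgraphs of $\Gamma_J$ by their components gives $\sum_{\lambda\vdash J}\prod_{U\in\lambda}c_U(t)=t^{m(J)}$ for every $J\subset\underline k$. Now multiply the displayed identity over the blocks of $\lambda$, expand, and sum over $\lambda\vdash\underline k$. Denoting by $J$ the union of the blocks for which the term $c_U(t)$ is chosen, and by $\overline J$ its complement, we obtain
\[
u^k\sum_{\lambda\vdash\underline k}\prod_{U\in\lambda}t^{-m(U)}h_U(t)
=\sum_{J\subset\underline k}(-1)^{|\overline J|}\,t^{\,m(J)-m(\overline J)}
=t^{-m}\prod_{i=1}^k(t^{r_i}-1),
\]
because $m+m(J)-m(\overline J)=\sum_{i\in J}r_i$. Multiplying by $t^m/u^k$ gives (iii).
\end{proof}

\end{document}
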